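\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Qu}{\mathbb Q}
\newcommand{\Es}{\mathbb S}
\newcommand{\El}{\mathbb L}
\newcommand{\Hc}{\mathcal H}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title[On random reals and Suslin's Hypothesis]{On random reals, Maharam algebras and the preservation of Suslin's Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single random real can destroy Suslin's Hypothesis. In fact, it is consistent that every Aronszajn tree is special, Martin's axiom holds for Knaster posets, and every atomless Maharam algebra adds a Suslin tree. We also construct a model in which a countably generated Maharam algebra preserves Suslin's Hypothesis if and only if it is a measure algebra.
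\end{abstract}

\maketitle

Can a random real add a Suslin tree to a model that has none? The question goes back to the contrast between two theorems. Shelah \cite{Sh} proved that a Cohen real always adds a Suslin tree. Laver \cite{La} proved that under $MA_{\aleph_1}$ no measure algebra does, and deduced that Suslin's Hypothesis (SH) is consistent with the continuum being singular. Hirschorn \cite{Hi2} later obtained the same conclusion from the P-ideal dichotomy, and hence consistently with CH. Both $MA_{\aleph_1}$ and the P-ideal dichotomy are much stronger than SH, and to our knowledge it has remained open whether anything beyond SH itself is needed. The analogous question for gaps is settled: under CH, which is consistent with all $(\omega_1,\omega_1)$-gaps being indestructible \cite{AT}, one random real adds a destructible gap \cite{Hi1}. By \cite{Hi2}, no such construction from CH is possible for trees.

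We show that a random real can destroy SH. This can happen even if all Aronszajn trees are special and Martin's axiom holds for Knaster posets, and it can happen for all atomless Maharam algebras at once (Theorem \ref{main1}). We measure the distance between two names for nodes of a tree by the probability that they are incomparable. The resulting metric tree can be Suslin in an approximate sense, and its levels are connected by chains with arbitrarily small steps. This connectedness allows the approximate Suslin property to survive the specialization of all ordinary trees.

The second part of the paper compares measure algebras with the remaining Maharam algebras, whose existence is due to Talagrand \cite{Ta}. We prove Laver's theorem from Martin's axiom restricted to a chain condition that lies between the Knaster property and the property $Pr_2$ of Bagaria and Shelah \cite{BS}. We then show that this fragment is consistent with the statement that the measure algebras are the only countably generated Maharam algebras that preserve SH (Theorem \ref{main2}). Both of our models are ccc extensions in which CH fails, and no large cardinals are used.

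\section{Preliminaries}

By a \emph{graph} we mean a set of vertices with a symmetric adjacency relation, loops being allowed. A graph is \emph{ccc} if for every sequence $\langle w_\alpha:\alpha<\omega_1\rangle$ of vertices there are $\alpha<\beta$ with $w_\alpha$ adjacent to $w_\beta$. In a product of graphs, adjacency means adjacency in every coordinate. We regard a poset as a graph under compatibility. A poset is \emph{Knaster} if every $\omega_1$-sequence of conditions has an uncountable pairwise compatible subsequence, so the product of a Knaster poset and a ccc graph is ccc. We write $MA_{<\kappa}(\Gamma)$ for Martin's axiom for posets in the class $\Gamma$ and fewer than $\kappa$ dense sets.

Recall that if $\langle p_\alpha:\alpha<\omega_1\rangle$ is a sequence in a ccc poset, then some condition forces that $p_\alpha$ is in the generic filter for uncountably many $\alpha$. The following lemma is standard.

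\begin{lemma}\label{graphs}
Let $H$ be a graph.
\begin{enumerate}
\item If $\Pe$ is a ccc poset, then $\Pe\times H$ is ccc if and only if $\Pe$ forces that $H$ is ccc.
\item If $\langle\Pe_\gamma:\gamma\le\lambda\rangle$ is a finite-support iteration of ccc posets, $\lambda$ is a limit ordinal, and each $\Pe_\gamma$ with $\gamma<\lambda$ forces that $H$ is ccc, then so does $\Pe_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): If $p$ forces that $\langle\dot w_\alpha:\alpha<\omega_1\rangle$ has no two adjacent terms, choose $p_\alpha\le p$ forcing $\dot w_\alpha=\check w_\alpha$. The pairs $(p_\alpha,w_\alpha)$ show that $\Pe\times H$ is not ccc. Conversely, given such pairs, any condition that forces $p_\alpha$ into the generic filter for uncountably many $\alpha$ forces that $H$ is not ccc.

(2): Given $(p_\alpha,w_\alpha)\in\Pe_\lambda\times H$ for $\alpha<\omega_1$, we may assume that the supports of the $p_\alpha$ form a $\Delta$-system whose root is contained in some $\gamma<\lambda$. Then $p_\alpha$ and $p_\beta$ are compatible whenever their restrictions to $\gamma$ are. Now use (1).
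\end{proof}

For a tree $R$, let $\Qu_R$ be the poset of finite partial functions from $R$ to $\omega$ that are one-to-one on chains. Baumgartner, Malitz and Reinhardt \cite{BMR} proved that $\Qu_R$ is ccc if $R$ has no uncountable chain. A filter meeting $|R|$ suitable dense sets shows that $R$ is \emph{special}, i.e., a countable union of antichains.

A \emph{submeasure} on a Boolean algebra is a monotone, subadditive, real-valued function $\nu$ with $\nu(0)=0$. It is \emph{diffuse} if for every $\varepsilon>0$ there is a finite partition of unity into elements of submeasure less than $\varepsilon$. We call it \emph{$\varepsilon$-wide} if there are arbitrarily large finite families of pairwise disjoint elements of submeasure greater than $\varepsilon$.

A \emph{Maharam algebra} is a complete Boolean algebra $\B$ with a strictly positive submeasure $\nu$ that is \emph{continuous}: $\nu(b_n)\to0$ whenever $b_n$ decreases to $0$. Then $\nu$ tends to $0$ along every disjoint sequence, and $\B$ is ccc. If $\B$ is countably generated as a complete algebra, then it has a countable subalgebra that is dense for the metric $\nu(a\triangle b)$. A \emph{measure algebra} is a complete Boolean algebra that carries a strictly positive countably additive probability measure. Random forcing is the atomless countably generated one. We use the theorem of Kalton and Roberts \cite{KR} in the following form: \emph{if a Maharam algebra is not a measure algebra, then its submeasure is $\varepsilon$-wide for some $\varepsilon>0$.}

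The next two facts are well known.

\begin{lemma}\label{maharam}
Let $(\B,\nu)$ be a Maharam algebra.
\begin{enumerate}
\item If $\B$ is atomless, then $\nu$ is diffuse.
\item If $b_\alpha\ne0$ for $\alpha<\omega_1$, then there are $\varepsilon>0$ and an uncountable $X\subseteq\omega_1$ such that $\nu(b_\alpha\wedge b_\beta)\ge\varepsilon$ for all $\alpha<\beta$ in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): There is an infinite antichain below each nonzero element, so the elements of submeasure less than $\varepsilon$ are dense. Take a maximal antichain of them. By continuity, after finitely many of its members are removed, the join of the rest has submeasure less than $\varepsilon$.

(2): Suppose not. Then for every uncountable $Y$ and every $\varepsilon>0$ there is $\alpha\in Y$ such that $\nu(b_\alpha\wedge b_\beta)<\varepsilon$ for uncountably many $\beta\in Y$. Fix $\theta>0$ and an uncountable $Y_0$ on which $\nu(b_\alpha)>\theta$. Choose recursively $\alpha_i\in Y_i$ and an uncountable $Y_{i+1}\subseteq Y_i$ with $\nu(b_{\alpha_i}\wedge b_\beta)<2^{-i-2}\theta$ for all $\beta\in Y_{i+1}$. The elements $b_{\alpha_j}\setminus\bigvee_{i<j}b_{\alpha_i}$ are pairwise disjoint and have submeasure greater than $\theta/2$, which is impossible.
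\end{proof}

We also use the Dushnik--Miller theorem $\omega_1\to(\omega_1,\omega)^2$. Other background can be found in \cite{Je} and \cite{Ku}.

\section{Coherent trees over a Boolean algebra}

In this paper, a \emph{coherent tree} is a set $T\subseteq\omega^{<\omega_1}$, closed under initial segments, such that for each $\alpha<\omega_1$ the level $T_\alpha=T\cap\omega^\alpha$ is exactly one equivalence class of functions modulo finite differences. Its levels are countable, and every node has extensions to all higher levels. We write $|t|$ for the length of $t$. Since every node splits, $T$ is Suslin as soon as it has no uncountable antichain.

The following form of Shelah's theorem comes from a construction of Todor\v{c}evi\'c \cite{To}. We include the proof because we need closure under all finite changes.

\begin{lemma}\label{cohen}
Cohen forcing adds a coherent Suslin tree.
\end{lemma}

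\begin{proof}
Fix injections $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, with coinfinite ranges, any two of which differ only finitely on their common domain. Let $E$ be the set of injections $f:\alpha\to\omega$, $\alpha<\omega_1$, that differ finitely from $e_\alpha$. If $c\in\omega^\omega$ is Cohen generic, then $c$ takes every value infinitely often outside the range of each $f\in E$. Hence $T=\{c\circ f:f\in E\}$ is a coherent tree.

If $T$ has an uncountable antichain, then there are $p\in\omega^n$ and an uncountable $F\subseteq E$ in the ground model such that $p$ forces the $\dot c\circ f$, for $f\in F$, to be pairwise incomparable. Apply the $\Delta$-system lemma to the finite sets $f\cap(\omega_1\times n)$. This gives distinct $f,g\in F$ with $\operatorname{dom}f\subseteq\operatorname{dom}g$ such that $f(\xi)=g(\xi)$ whenever $\xi\in\operatorname{dom}f$ and $g(\xi)<n$. Draw an arrow from $f(\xi)$ to $g(\xi)$ for each of the finitely many $\xi$ at which these differ. The arrows form disjoint paths and cycles, and none points to a number below $n$. So each component contains at most one number below $n$, and $p$ has an extension that is constant on every component. That extension forces $\dot c\circ f\subseteq\dot c\circ g$, a contradiction.
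\end{proof}

A \emph{submeasured algebra} is a Boolean algebra $\A$ with universe $\omega$, together with a submeasure $\nu$. Every countably infinite subalgebra of a Maharam algebra will be identified with one. Given $\A$ and a coherent tree $T$, we view the nodes of $T$ as sequences of elements of $\A$, and put
$$D(s,t)=\bigvee_{\xi<\min(|s|,|t|)}s(\xi)\triangle t(\xi),\qquad d(s,t)=\nu(D(s,t)).$$
The join has only finitely many nonzero terms. The following facts are immediate.
\begin{enumerate}
\item[(D1)] If $s\subseteq s'$ and $t\subseteq t'$, then $D(s,t)\le D(s',t')$.
\item[(D2)] If $|r|\ge\min(|s|,|t|)$, then $d(s,t)\le d(s,r)+d(r,t)$.
\item[(D3)] For $|s|\le|t|$, let $s*t=s\cup(t\restriction[|s|,|t|))$. Then $s*t\in T$ and $D(s*t,t)=D(s,t)$. If $|s'|=|s|$, then $D(s*t,s'*t)=D(s,s')$.
\item[(D4)] Let $t_j\in T$, $j<l$, have the same length, and let $\langle c_j:j<l\rangle$ be a partition of unity in $\A$, zeros being allowed. Their \emph{mixture} $t$, given by $t(\xi)=\bigvee_{j<l}(c_j\wedge t_j(\xi))$, belongs to $T$, and $D(t,t_j)\wedge c_j=0$.
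\end{enumerate}

Suppose $\A$ is a subalgebra of a Maharam algebra $\B$ and $G\subseteq\B$ is generic. For $t\in T$, define $t^G:|t|\to2$ by letting $t^G(\xi)=1$ if and only if $t(\xi)\in G$. Then $T^G=\{t^G:t\in T\}$ is a tree of height $\omega_1$ with countable levels in which every node splits. So it is Suslin if it has no uncountable antichain. Moreover,
\begin{equation}\label{incomp}
s^G\text{ and }t^G\text{ are incomparable if and only if }D(s,t)\in G.
\end{equation}

\begin{definition}
For $\varepsilon>0$, define two graphs on $T$. In $N_\varepsilon$, the nodes $s,t$ are adjacent if $d(s,t)<\varepsilon$. In $O_\varepsilon$, they are adjacent if $\nu(-D(s,t))>\varepsilon$. We say that $T$ is \emph{$\nu$-Suslin} if every $N_\varepsilon$ is ccc.

Let $\Hc_0(\A,T)$ be the set of all $N_\varepsilon$ with $\varepsilon$ rational if $\nu$ is diffuse, and the empty set otherwise. Let $\Hc_1(\A,T)$ be the set of all finite powers $O_\varepsilon^l$, where $\varepsilon$ is rational and $\nu$ is $\varepsilon$-wide.
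\end{definition}

These sets of graphs depend only on $\A$ and $T$, and not on the model in which they are computed.

\begin{lemma}\label{start}
If $T$ is Suslin, then all graphs in $\Hc_0(\A,T)\cup\Hc_1(\A,T)$ are ccc.
\end{lemma}

\begin{proof}
Comparable nodes are adjacent in $N_\varepsilon$, so $N_\varepsilon$ is ccc. Suppose $\nu$ is $\varepsilon$-wide, and let $\langle t^\alpha_j:j<l\rangle$, for $\alpha<\omega_1$, be vertices of $O_\varepsilon^l$. By (D1) we may extend the nodes so that $|t_j^\alpha|$ does not depend on $j$. Fix a partition of unity $\langle c_j:j<l\rangle$ with all $\nu(c_j)>\varepsilon$, and let $t^\alpha$ be the corresponding mixture of the $t^\alpha_j$. There are $\alpha<\beta$ such that $t^\alpha$ and $t^\beta$ are comparable. Then $c_j\le-D(t_j^\alpha,t_j^\beta)$ for all $j<l$.
\end{proof}

Both models are obtained by the familiar method of forcing as much of Martin's axiom as is compatible with keeping certain objects ccc (compare \cite{KT}).

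\begin{lemma}\label{iteration}
Let $\kappa=\kappa^{<\kappa}>\aleph_1$ and $i\in\{0,1\}$. There is a ccc extension in which $2^{\aleph_0}=\kappa$ and there is a set $\mathcal P$ of pairs $(\A,T)$, each consisting of a submeasured algebra and a coherent tree, such that:
\begin{enumerate}
\item[(a)] Every submeasured algebra occurs in some pair in $\mathcal P$.
\item[(b)] Every graph in $\Hc=\bigcup\{\Hc_i(\A,T):(\A,T)\in\mathcal P\}$ is ccc.
\item[(c)] $MA_{<\kappa}$ holds for the ccc posets $\Qu$ such that $\Qu\times H$ is ccc for all $H\in\Hc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterate with finite support for $\kappa$ steps. At an even stage $\beta$, add a Cohen real, let $T^\beta$ be the tree given by Lemma \ref{cohen}, and put $(\A,T^\beta)$ into $\mathcal P$ for every submeasured algebra $\A\in V[G_\beta]$. At an odd stage $\beta$, the bookkeeping presents a poset $\Qu\in V[G_\beta]$ whose universe is an ordinal below $\kappa$. Force with it if it is ccc and $\Qu\times H$ is ccc for every graph $H$ put into $\Hc$ so far. Otherwise force trivially. Since $\kappa^{<\kappa}=\kappa$, we can arrange that every poset of the final model on an ordinal below $\kappa$ is presented cofinally often. As usual, $2^{\aleph_0}=\kappa$ in the final model.

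A submeasured algebra is coded by a real, so it appears at an intermediate stage, and (a) follows. Each graph in $\Hc$ is ccc when it is introduced, by Lemma \ref{start}. It stays ccc by Lemma \ref{graphs}, applied inductively to the rest of the iteration. This gives (b).

For (c), let $\Qu$ and fewer than $\kappa$ dense sets be given. Passing to an elementary substructure, which preserves compatibility and incompatibility, we may assume that the universe of $\Qu$ is an ordinal below $\kappa$. Then $\Qu$ is presented at some stage at which all the dense sets have appeared. A graph that is ccc in the final model is ccc in every intermediate model containing it. So we forced with $\Qu$ at that stage.
\end{proof}

\section{On destroying Suslin's Hypothesis with a random real}

Fix a submeasured algebra $(\A,\nu)$ and a coherent tree $T$. We first explain the use of $\nu$-Suslin trees.

\begin{lemma}\label{addsuslin}
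If $(\A,\nu)$ is a subalgebra of a Maharam algebra $(\B,\nu)$ and $T$ is $\nu$-Suslin, then $\B$ forces that $T^G$ is a Suslin tree.
\end{lemma}

\begin{proof}
Suppose $b\ne0$ forces that $\dot z_\alpha$, $\alpha<\omega_1$, are pairwise incomparable nodes of $T^G$. Choose nonzero $b_\alpha\le b$ and $t_\alpha\in T$ such that $b_\alpha$ forces $\dot z_\alpha=t_\alpha^G$. By \eqref{incomp}, $b_\alpha\wedge b_\beta\le D(t_\alpha,t_\beta)$ for $\alpha\ne\beta$. By Lemma \ref{maharam}(2), some $N_\varepsilon$ is not ccc.
\end{proof}

Our aim is to show that, when $\nu$ is diffuse, a $\nu$-Suslin tree remains $\nu$-Suslin after specializing any tree, even $T$ itself. We begin with an approximate version of the fact that an uncountable subset of a Suslin tree is dense in a cone.

\begin{lemma}\label{cone}
Suppose $T$ is $\nu$-Suslin, $X\subseteq\omega_1$ is uncountable, $s_\alpha\in T$ for $\alpha\in X$, and $\eta>0$. Then there is $r\in T$ such that for every $t\supseteq r$ in $T$ there are uncountably many $\beta\in X$ with $d(t,s_\beta)<\eta$.
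\end{lemma}

\begin{proof}
If no $s_\alpha$ serves as $r$, choose $t_\alpha\supseteq s_\alpha$ with $d(t_\alpha,s_\beta)\ge\eta$ for all but countably many $\beta\in X$. There is an uncountable $Y\subseteq X$ such that this inequality holds for all $\alpha<\beta$ in $Y$. By (D1), $d(t_\alpha,t_\beta)\ge\eta$ for all such pairs, so $N_\eta$ is not ccc.
\end{proof}

The next lemma contains the connectedness argument.

\begin{lemma}\label{chain}
Suppose $\nu$ is diffuse and $T$ is $\nu$-Suslin. Let $R$ be a tree, $\rho>0$, and $X\subseteq\omega_1$ uncountable. For $\alpha\in X$, let $x_\alpha\in R$ have height $\alpha$ and let $s_\alpha\in T$ have length at least $\alpha$. Assume that $x_\alpha$ and $x_\beta$ are comparable whenever $d(s_\alpha,s_\beta)<\rho$. Then $R$ has an uncountable chain.
\end{lemma}

\begin{proof}
Let $\eta=\rho/3$ and take $r$ from Lemma \ref{cone}. The set
$$Z=\{\alpha\in X:\alpha\ge|r|\text{ and }d(r,s_\alpha)<\eta\}$$
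is uncountable. Fix $\alpha<\alpha'$ in $Z$. We show that $x_\alpha$ and $x_{\alpha'}$ are comparable.

Choose $v\supseteq r*s_\alpha$ and $v'\supseteq r*s_{\alpha'}$ in $T$, of the same length greater than $\alpha'$. Let $\langle c_j:j<k\rangle$ be a partition of unity in $\A$ with all $\nu(c_j)<\eta$. For $i\le k$, let $v_i$ be the mixture that follows $v'$ on $c_j$ for $j<i$, and $v$ on $c_j$ for $j\ge i$. Then $v_0=v$, $v_k=v'$, every $v_i$ extends $r$, and $D(v_i,v_{i+1})\le c_i$. Thus
\begin{equation}\label{path}
d(s_\alpha,v_0)<\eta,\qquad d(v_i,v_{i+1})<\eta\quad(i<k),\qquad d(v_k,s_{\alpha'})<\eta.
\end{equation}

We now lengthen all the $v_j$ simultaneously, in $k+1$ steps. At step $i\le k$, use the property of $r$ to choose $\beta_i\in X$, greater than the current common length, with $d(v_i,s_{\beta_i})<\eta$. Then replace every $v_j$ by $v_j*s_{\beta_i}$. By (D3), this changes neither $d(v_i,s_{\beta_i})$ nor the distances between the $v_j$. It also leaves unchanged the distance from $v_j$ to any node of length at most the old common length.

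At the end, \eqref{path} still holds, $d(v_i,s_{\beta_i})<\eta$ for all $i\le k$, and the $v_j$ are at least as long as all the other nodes involved. By (D2), consecutive terms of
$$s_\alpha,\ s_{\beta_0},\ s_{\beta_1},\ \dots,\ s_{\beta_k},\ s_{\alpha'}$$
are at distance less than $3\eta=\rho$. Hence consecutive terms of
$$x_\alpha,\ x_{\beta_0},\ x_{\beta_1},\ \dots,\ x_{\beta_k},\ x_{\alpha'}$$
are comparable. As every $\beta_i$ exceeds $\alpha'$, the nodes $x_{\beta_i}$ all have the same predecessors of height at most $\alpha'$. Both $x_\alpha$ and $x_{\alpha'}$ are among these predecessors, so they are comparable.
\end{proof}

Abraham and Shelah \cite{AS} showed how to specialize an Aronszajn tree while preserving a Suslin tree that adds no cofinal branch to it. We use the same principle, with a poset of balls in the role of the Suslin tree. By Lemma \ref{chain}, the condition on branches now holds automatically.

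\begin{lemma}\label{preserve}
Suppose $\nu$ is diffuse, $T$ is $\nu$-Suslin, and $R$ is a tree with no uncountable chain. Then $\Qu_R\times N_\varepsilon$ is ccc for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $\Es$ consist of the pairs $(s,\rho)$ with $s\in T$ and $\rho$ a positive rational. Put $(s',\rho')\le(s,\rho)$ if $|s'|\ge|s|$ and $d(s,s')+\rho'\le\rho$. This relation is transitive by (D2). Observe that:
\begin{enumerate}
\item[(i)] If $d(s,t)<\rho$, then $(s,\rho)$ and $(t,\rho)$ are compatible.
\item[(ii)] If $(s,\rho)$ and $(t,\rho)$ are compatible, then $d(s,t)<2\rho$.
\end{enumerate}
For (i), take the longer node with a small enough radius; (ii) follows from (D2). Since $T$ is $\nu$-Suslin, (i) shows that $\Es$ is ccc.

We claim that $\Es$ adds no uncountable chain to $R$. Suppose $q$ forces that $\dot b$ is such a chain, which we may take to be closed downwards. Every node of $R$ has countable height, so $\dot b$ is forced to meet every level $\alpha<\omega_1$. Choose $x_\alpha\in R$ of height $\alpha$ and $(s_\alpha,\rho_\alpha)\le q$ forcing $x_\alpha\in\dot b$. Extending $s_\alpha$ strengthens the condition, so we may assume $|s_\alpha|\ge\alpha$. Let $X$ be an uncountable set on which $\rho_\alpha$ has a constant value $\rho$. By (i), the hypothesis of Lemma \ref{chain} holds. So $R$ has an uncountable chain in the ground model, a contradiction.

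Therefore $\Es$ forces that $\Qu_R$ is ccc, and $\Es\times\Qu_R$ is ccc by Lemma \ref{graphs}. Now let $(p_\alpha,t_\alpha)\in\Qu_R\times T$ for $\alpha<\omega_1$, and fix a positive rational $\rho\le\varepsilon/2$. There are $\alpha<\beta$ such that $p_\alpha$ is compatible with $p_\beta$ and $(t_\alpha,\rho)$ with $(t_\beta,\rho)$. By (ii), $d(t_\alpha,t_\beta)<\varepsilon$.
\end{proof}

We can now answer the question with which we began.

\begin{theorem}\label{main1}
Let $\kappa=\kappa^{<\kappa}>\aleph_1$. There is a ccc extension in which:
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$ and $MA_{<\kappa}(\text{Knaster})$ holds.
\item Every tree of cardinality less than $\kappa$ with no uncountable chain is special. In particular, SH holds.
\item Every atomless Maharam algebra forces that there is a Suslin tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in the model of Lemma \ref{iteration} for $i=0$. By (b), $T$ is $\nu$-Suslin whenever $(\A,T)\in\mathcal P$ and the submeasure $\nu$ of $\A$ is diffuse. Clause (c) applies to all Knaster posets. By Lemma \ref{preserve} it also applies to $\Qu_R$ whenever $R$ has no uncountable chain. This gives (1) and (2).

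Let $(\B,\nu)$ be an atomless Maharam algebra. By Lemma \ref{maharam}(1), it has a countably infinite subalgebra $\A$ on which $\nu$ is diffuse. By (a) there is $T$ with $(\A,T)\in\mathcal P$, and (3) follows from Lemma \ref{addsuslin}.
\end{proof}

\begin{corollary}
If ZFC is consistent, then so is ZFC together with the statement that every Aronszajn tree is special and adding one random real adds a Suslin tree.
\end{corollary}

\section{On Maharam algebras that are not measure algebras}

We next look for a fragment of Martin's axiom that suffices for Laver's theorem but allows the other Maharam algebras to add Suslin trees.

\begin{definition}\label{block}
A poset $\Qu$ has the \emph{block property} if for every sequence $\langle p_\alpha:\alpha<\omega_1\rangle$ in $\Qu$ there is an uncountable $X\subseteq\omega_1$ as follows. Every uncountable $Y\subseteq X$ has a nonempty finite subset $u$ such that, for each $\beta\in X$ above $\max u$, the condition $p_\beta$ is compatible with $p_\alpha$ for some $\alpha\in u$.
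\end{definition}

Knaster posets have the block property, and the block property implies the ccc. It is a strengthening of the property $Pr_2$ of \cite{BS}, which asks for $\aleph_1$ pairwise disjoint finite sets of indices such that any two of them contain indices of compatible conditions, one from each.

Let $(\B,\mu)$ be a measure algebra. Let $\dot R$ be a $\B$-name for a tree with universe $\omega_1$ and no uncountable chain, whose ordering is contained in the usual ordering of $\omega_1$. For $x<y<\omega_1$, put
$$e(x,y)=\bv{x<_{\dot R}y},\qquad m(x,y)=\mu(e(x,y)).$$
The following lemma is in essence due to Laver \cite{La}, and the poset defined after it is a variant of his.

\begin{lemma}\label{laver}
Let $a_\alpha\in[\omega_1]^n$ for $\alpha<\omega_1$, with $a_\alpha$ entirely below $a_\beta$ when $\alpha<\beta$, and let $\theta>0$. There is an infinite $I\subseteq\omega_1$ such that $m(x,y)<\theta$ whenever $\alpha<\beta$ are in $I$, $x\in a_\alpha$ and $y\in a_\beta$.
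\end{lemma}

\begin{proof}
Suppose not, and write $a_\alpha(i)$ for the $i$-th element of $a_\alpha$. By the Dushnik--Miller theorem we may assume that for all $\alpha<\beta$ there are $i,j<n$ with $m(a_\alpha(i),a_\beta(j))\ge\theta$. Fix a uniform ultrafilter $U$ on $\omega_1$. There are $i,j<n$ and an uncountable $X$ such that, writing $x_\alpha=a_\alpha(i)$ and $y_\beta=a_\beta(j)$, we have
$$\{\beta>\alpha:m(x_\alpha,y_\beta)\ge\theta\}\in U\qquad\text{for all }\alpha\in X.$$
For $\alpha\in X$, let $f_\alpha$ be the weak limit in $L^2(\mu)$, as $\beta$ runs along $U$, of the characteristic functions of $e(x_\alpha,y_\beta)$. Then $\int f_\alpha\,d\mu\ge\theta$, so the event $c_\alpha$ that $f_\alpha>\theta/2$ is nonzero.

For finite $F\subseteq X$, let $z_F$ be the Boolean value of the statement that $\{x_\alpha:\alpha\in F\}$ is an antichain. The predecessors of a node form a chain, so for each $\beta$ above $F$ the elements $z_F\wedge e(x_\alpha,y_\beta)$, $\alpha\in F$, are pairwise disjoint. Passing to weak limits gives $\sum_{\alpha\in F}f_\alpha\le1$ on $z_F$. Hence $z_F\wedge\bigwedge_{\alpha\in F}c_\alpha=0$ whenever $|F|>2/\theta$.

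Some condition forces that $\{x_\alpha:\alpha\in X,\ c_\alpha\in G\}$ is uncountable. We have just seen that this set contains no infinite antichain. By the Dushnik--Miller theorem it contains an uncountable chain, a contradiction.
\end{proof}

For $\varepsilon>0$, let $\El_\varepsilon(\dot R)$ be the poset of finite partial functions $p:\omega_1\to\omega$, ordered by reverse inclusion, such that for every $y\in\operatorname{dom}p$,
$$\sigma_p(y):=\sum_{\substack{x\in\operatorname{dom}p,\ x<y\\ p(x)=p(y)}}m(x,y)<\varepsilon.$$
The next proof is a measure-theoretic version of the counting argument used for $\Qu_R$ in \cite[Lemma 2]{BS}.

\begin{lemma}\label{laverblock}
$\El_\varepsilon(\dot R)$ has the block property.
\end{lemma}

\begin{proof}
Given $\langle p_\alpha:\alpha<\omega_1\rangle$, find an uncountable $X$, a finite set $r$, and $n<\omega$ and $\eta>0$ such that for all $\alpha<\beta$ in $X$:
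\begin{enumerate}
\item[(i)] $\operatorname{dom}p_\alpha=r\cup a_\alpha$, where $|a_\alpha|=n$, $r$ lies below $a_\alpha$, and $a_\alpha$ lies below $a_\beta$;
\item[(ii)] $p_\alpha\restriction r=p_\beta\restriction r$;
\item[(iii)] $\sigma_{p_\alpha}(y)\le\varepsilon-\eta$ for all $y\in\operatorname{dom}p_\alpha$.
\end{enumerate}
Fix an integer $K>2n^2/\eta$, and let $Y\subseteq X$ be uncountable. By Lemma \ref{laver} there is $u\in[Y]^K$ such that $m(x,x')<K^{-2}$ whenever $\alpha<\alpha'$ are in $u$, $x\in a_\alpha$ and $x'\in a_{\alpha'}$.

Let $\beta\in X$ be above $u$. For $y\in a_\beta$, $i<n$ and $\alpha<\alpha'$ in $u$, we have
$$e(a_\alpha(i),y)\wedge e(a_{\alpha'}(i),y)\le e(a_\alpha(i),a_{\alpha'}(i)).$$
By Bonferroni's inequality, $\sum_{\alpha\in u}m(a_\alpha(i),y)\le1+\binom K2K^{-2}\le2$. Summing over $i$ and $y$, we find $\alpha\in u$ such that
$$\sum_{x\in a_\alpha}\sum_{y\in a_\beta}m(x,y)\le 2n^2/K<\eta.$$
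Let $p=p_\alpha\cup p_\beta$. Then $\sigma_p(y)=\sigma_{p_\alpha}(y)$ for $y\in\operatorname{dom}p_\alpha$, and $\sigma_p(y)<\sigma_{p_\beta}(y)+\eta\le\varepsilon$ for $y\in a_\beta$. So $p$ is a condition.
\end{proof}

\begin{corollary}\label{randomspecial}
Assume $MA_{\aleph_1}$ for posets with the block property. Then every measure algebra forces that all Aronszajn trees are special.
\end{corollary}

\begin{proof}
An Aronszajn tree can be enumerated level by level, so it suffices to consider names $\dot R$ as above. Any ordinal can be added to the domain of a condition in $\El_{2^{-k}}(\dot R)$ by giving it an unused value. Hence for each $k<\omega$ there is $g_k:\omega_1\to\omega$ such that, for all $y$,
$$\sum_{x<y,\ g_k(x)=g_k(y)}m(x,y)\le2^{-k}.$$
Let $c_k(y)$ be the complement of $\bigvee\{e(x,y):x<y,\ g_k(x)=g_k(y)\}$. Then $\mu(c_k(y))\ge1-2^{-k}$, so $\bigvee_kc_k(y)=1$. In the extension, the sets $\{y:g_k(y)=j,\ c_k(y)\in G\}$, for $j,k<\omega$, are antichains that cover the tree.
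\end{proof}

In particular, by Theorem \ref{main1}, Martin's axiom for the block property does not follow from Martin's axiom for Knaster posets together with the specialness of all Aronszajn trees.

Now fix again a submeasured algebra $(\A,\nu)$ and a coherent tree $T$. Posets with the block property may destroy the ccc of the graphs $N_\varepsilon$, so we use the graphs $O_\varepsilon$ instead.

\begin{lemma}\label{preserve2}
Suppose all finite powers of $O_\varepsilon$ are ccc and $\Qu$ has the block property. Then $\Qu\times O_\varepsilon^l$ is ccc for every $l$.
\end{lemma}

\begin{proof}
Let $p_\alpha\in\Qu$ and $\bar t^\alpha\in T^l$ for $\alpha<\omega_1$. By (D1) we may assume that all coordinates of $\bar t^\alpha$ have length at least $\alpha$. Take $X$ as in Definition \ref{block}. For each $\gamma<\omega_1$, the level $T_\gamma$ is countable, so the coordinatewise restriction $\bar t^\alpha\restriction\gamma$ is constant for $\alpha$ in some uncountable $Y_\gamma\subseteq X\setminus\gamma$. Let $u_\gamma\subseteq Y_\gamma$ be a finite set given by the block property.

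Choose an uncountable $Z\subseteq\omega_1$ such that $|u_\gamma|$ has a constant value $K$ on $Z$. We also require that, whenever $\gamma<\gamma'$ are in $Z$ and $\alpha\in u_\gamma$, both $\alpha$ and the lengths of all coordinates of $\bar t^\alpha$ are below $\gamma'$. For $\gamma\in Z$, concatenate the tuples $\bar t^\alpha$, $\alpha\in u_\gamma$, into a vertex of $O_\varepsilon^{Kl}$. There are $\gamma<\gamma'$ in $Z$ whose vertices are adjacent.

Fix $\beta\in u_{\gamma'}$. For each $\alpha\in u_\gamma$, the tuple $\bar t^\alpha$ is adjacent to $\bar t^{\alpha'}$ for some $\alpha'\in u_{\gamma'}$. This adjacency depends only on $\bar t^\alpha$ and on $\bar t^{\alpha'}\restriction\gamma'$, which equals $\bar t^\beta\restriction\gamma'$. So $\bar t^\beta$ is adjacent to $\bar t^\alpha$ for every $\alpha\in u_\gamma$. For one of these $\alpha$, the conditions $p_\alpha$ and $p_\beta$ are compatible.
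\end{proof}

\begin{lemma}\label{addsuslin2}
Suppose $(\A,\nu)$ is a metrically dense subalgebra of a Maharam algebra $(\B,\nu)$, and $O_\varepsilon$ is ccc for some $\varepsilon>0$. Then some nonzero element of $\B$ forces that $T^G$ is a Suslin tree.
\end{lemma}

\begin{proof}
Otherwise there are names $\dot z_\alpha$, $\alpha<\omega_1$, which are forced by $1$ to be pairwise incomparable nodes of $T^G$.

Fix $\alpha$. There is a countable maximal antichain each of whose members forces $\dot z_\alpha=s^G$ for some $s\in T$. By continuity, we obtain a partition of unity $b_0,\dots,b_l$ in $\B$, and nodes $s_0,\dots,s_l\in T$ of the same length, such that $\nu(b_l)<\varepsilon/4$ and $b_j$ forces $\dot z_\alpha\subseteq s_j^G$ for $j<l$. By density, there is a partition of unity $c_0,\dots,c_l$ in $\A$ with $\sum_{j\le l}\nu(b_j\triangle c_j)<\varepsilon/4$. Let $t_\alpha$ be the mixture of the $s_j$ along the $c_j$, and let $w_\alpha=\bv{\dot z_\alpha\not\subseteq t_\alpha^G}$. Then
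$$w_\alpha\le b_l\vee\bigvee_{j<l}(b_j\setminus c_j),$$
so $\nu(w_\alpha)<\varepsilon/2$.

If $\alpha\ne\beta$, then outside $w_\alpha\vee w_\beta$ the nodes $t_\alpha^G$ and $t_\beta^G$ extend incomparable nodes. By \eqref{incomp}, $-D(t_\alpha,t_\beta)\le w_\alpha\vee w_\beta$. So $t_\alpha$ and $t_\beta$ are not adjacent in $O_\varepsilon$, contradicting the ccc.
\end{proof}

\begin{theorem}\label{main2}
Let $\kappa=\kappa^{<\kappa}>\aleph_1$. There is a ccc extension in which:
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$ and $MA_{<\kappa}$ holds for posets with the block property.
\item All Aronszajn trees are special, and this remains true after forcing with any measure algebra.
\item Every countably generated Maharam algebra that is not a measure algebra has a nonzero element forcing that there is a Suslin tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in the model of Lemma \ref{iteration} for $i=1$. Clause (1) follows from (b), (c) and Lemma \ref{preserve2}. Clause (2) follows from Corollary \ref{randomspecial}, which also covers the trivial algebra.

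Let $(\B,\nu)$ be as in (3). By the Kalton--Roberts theorem, $\nu$ is $\varepsilon$-wide for some rational $\varepsilon>0$. Choose a countable metrically dense subalgebra $\A$ that contains witnesses to this. By (a) there is $T$ with $(\A,T)\in\mathcal P$, and by (b) the corresponding graph $O_\varepsilon$ is ccc. Now apply Lemma \ref{addsuslin2}.
\end{proof}

\begin{corollary}
If ZFC is consistent, then so is ZFC together with SH and the following statement: a countably generated Maharam algebra forces SH with Boolean value $1$ if and only if it is a measure algebra.
\end{corollary}

\end{document}
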